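# Stability and convergence of collocation of arbitrary degree for subdiffusion and Abel's integral equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an a priori analysis of piecewise polynomial collocation of arbitrary degree for two problems where it has been open. For the subdiffusion equation of order $\alpha\in(0,1)$, continuous collocation of degree $m$ at Radau, Lobatto or equidistant nodes is stable on every time mesh, with a constant depending only on the nodes. It converges with order $m+1-\alpha$, and graded meshes recover this order for singular solutions and rough initial data. For Abel's equation of the first kind, collocation at these nodes or at Gauss nodes is quasi-optimal in the maximum norm, for all $m$ and $\alpha$. Our node conditions are necessary and sufficient within a class containing all these families.

## 1. Problems and results

Fix $0<\alpha<1$, $m\ge1$ and nodes $0<c_1<\dots<c_m\le1$. Put
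$$\beta=1-\alpha,\qquad p=m+1-\alpha,\qquad W(x)=\prod_{i=1}^m(1-x/c_i).$$
For a mesh $0=t_0<\dots<t_N=T$, let $I_n=(t_{n-1},t_n]$, $h_n=|I_n|$, $h=\max h_n$ and $t_{n,i}=t_{n-1}+c_ih_n$. The mesh is *graded* if $t_n=T(n/N)^\gamma$ with $\gamma\ge1$. We write $J^\nu$ for the Riemann–Liouville integral, $\partial^\alpha v=J^\beta v'$ for the Caputo derivative, and $\mathbb P_m$ for the polynomials of degree at most $m$.

**Subdiffusion.** Let $A\ge0$ be a self-adjoint operator with an orthonormal eigenbasis in a Hilbert space $H$. Examples are the Dirichlet Laplacian and its finite element discretizations. Consider
$$\partial^\alpha u+Au=f,\qquad u(0)=u_0.$$
The collocation solution $U$ is continuous, has degree at most $m$ on each $I_n$, and satisfies
$$(\partial^\alpha U+AU)(t_{n,i})=f(t_{n,i}),\qquad U(0)=u_0. \tag{1}$$
Both equations are understood componentwise in the eigenbasis.

**Abel's equation.** Let $a$ be $C^1$ on $\{0\le s\le t\le T\}$, with $a(t,t)\ne0$. Consider
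$$\int_0^t(t-s)^{-\alpha}a(t,s)y(s)\,ds=f(t). \tag{2}$$
The collocation solution $y_h$ has degree at most $m-1$ on each $I_n$, may be discontinuous, and satisfies (2) at all $t_{n,i}$.

### Previous results

For $m=1$ and $c_1=1$, scheme (1) is the L1 method. Its sharp error bounds, of order $2-\alpha$, are due to Stynes, O'Riordan and Gracia [16] and Kopteva and Meng [10]. Related L2 multistep schemes attain order $3-\alpha$ under mesh restrictions [9, 11, 14].

Franz and Kopteva proved a posteriori estimates for (1) and observed high-order convergence numerically [7]. They later proved unique solvability for all $m$ and all nodes [8]. They report that they know of no a priori analysis of the high-order schemes, and that such an analysis "appears very problematic".

For (2) with a smooth kernel ($\alpha=0$), collocation converges if and only if $|W(1)|\le1$ [2, Theorem 2.4.2]. Finding which nodes give convergence for $0<\alpha<1$ is a long-standing problem posed by Brunner [1], [2, §6.3]. Known results concern low-order rules and stability theory on uniform meshes [17, 4, 5], or Galerkin methods, where coercivity is available [6]. The estimates stated in [3] for an $hp$ variant rely on a pointwise lower bound for the linearized integral operator. To our knowledge, no family of nodes had been proved to converge for all $m$ and $\alpha$, even on uniform meshes.

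### New results

For a function on $(0,1)$ or on $I_n$, define the one-sided maximal averages
$$[v]=\sup_{0\le s<1}\frac1{1-s}\int_s^1|v|,\qquad [v]_n=\sup_{t_{n-1}\le s<t_n}\frac1{t_n-s}\int_s^{t_n}|v|.$$
If $v$ is continuous on $[0,1]$, with $|v|<1$ almost everywhere and $|v(1)|<1$, then $[v]<1$. Indeed, the average extends continuously to $s=1$ and is everywhere less than 1. In particular, $|W|\le1$ and $|W(1)|<1$ imply $[W]<1$.

The standard families all satisfy $|W|\le1$ on $[0,1]$. In the table, $L_m$ is the Legendre polynomial; recall that $|L_m|$ and $|L_m'|$ are largest on $[-1,1]$ at the endpoints.

| Nodes | $\lvert W(x)\rvert$ | $\lvert W(1)\rvert$ |
|---|---|---|
| Radau IIA | $\frac12\lvert (L_m-L_{m-1})(2x-1)\rvert$ | $0$ |
| Lobatto, omitting $0$ | $(1-x)\lvert L_m'(2x-1)\rvert/L_m'(1)$ | $0$ |
| $c_i=i/m$ | at most $j!(m-j)!/m!$ for $j\le mx\le j+1$ | $0$ |
| Gauss | $\lvert L_m(2x-1)\rvert$ | $1$ |

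Unless stated otherwise, $C$ may depend on $\alpha$, the nodes, $\gamma$ and $T$. It never depends on $N$ or $A$. Set
$$\varepsilon_n=n^{-\min\{\gamma,p\}}\quad(\gamma\ne p),\qquad \varepsilon_n=n^{-p}(1+\log n)\quad(\gamma=p).$$

**Theorem 1 (subdiffusion).** Assume $[W]<1$. This includes Radau IIA, Lobatto and equidistant nodes for every $m$.

(a) On every mesh, the scalar scheme with $A=\lambda\ge0$ satisfies
$$\sup_t|U(t)|\le C\Big(|u_0|+\min\{T^\alpha,\lambda^{-1}\}\max_{n,i}|f(t_{n,i})|\Big), \tag{3}$$
where $C$ depends only on the nodes. For general $A$, with such a constant,
$$\sup_t\|U(t)\|\le C\Big(\|u_0\|+T^\alpha\|f(0)\|+T^\alpha\int_0^T\|f'\|\Big).$$

(b) On every mesh, $\max_n\|(u-U)(t_n)\|\le Ch^{p}\|u\|_{W^{m+2,1}(0,T;H)}$.

(c) On a graded mesh, if $\|u^{(l)}(t)\|\le Mt^{\alpha-l}$ for $1\le l\le m+1$, then
$$\|(u-U)(t_n)\|\le CMt_n^\alpha\varepsilon_n\le CMN^{-\min\{\gamma\alpha,p\}}.$$

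(d) On a graded mesh, if $f=0$ and $u_0\in H$ is arbitrary, then $\|(u-U)(t_n)\|\le C\varepsilon_n\|u_0\|$.

Part (c) extends the sharp L1 bound of [10] to every degree.

Let $\ell_i\in\mathbb P_{m-1}$ be the Lagrange polynomials of the nodes, and put
$$w_0(x)=1-x^\beta\sum_i c_i^{-\beta}\ell_i(x),\qquad \operatorname{dist}_n(y)=\min_{q\in\mathbb P_{m-1}}\sup_{I_n}|y-q|.$$

**Theorem 2 (Abel's equation).** Assume $[w_0]<1$. This holds for every $\alpha$ if $|W|\le1$ on $[0,1]$ or $[W]<1$. It also holds for any fixed nodes when $\alpha$ is close enough to 1.

Suppose $h_j\le\Lambda h_n$ for all $j\le n$, as on quasi-uniform and graded meshes. For sufficiently small $h$, the collocation solution exists and is unique. If $y$ is a bounded solution of (2), then
$$\sup_{I_n}|y-y_h|\le C\max_{j\le n}\operatorname{dist}_j(y). \tag{4}$$
Here $C$ and the threshold for $h$ depend only on $\alpha$, the nodes, $a$, $T$ and $\Lambda$.

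By Taylor's formula, (4) gives order $h^m$ for $y\in C^m[0,T]$. On graded meshes it gives order $N^{-\min\{m,\gamma\sigma\}}$ if $|y^{(l)}(t)|\le Ct^{\sigma-l}$ for $1\le l\le m$, where $0<\sigma\le1$.

**Theorem 3 (necessity).**

(a) If (3) holds for some $\alpha$ on uniform meshes, uniformly in $N$ and $\lambda$, then $|W(1)|<1$.

(b) If $|W(1)|>1$, then (4) fails on uniform meshes, with $a=1$, for all sufficiently small $\alpha>0$.

Suppose that $|W|$ attains its maximum on $[0,1]$ at an endpoint. The theorems then give a complete answer: (3) holds if and only if $|W(1)|<1$, and (4) holds for all $\alpha$ if and only if $|W(1)|\le1$.

We do not classify all convergent node sets for a fixed $\alpha$. We also do not treat non-self-adjoint $A$, or continuous trial functions for (2).

### Method

The starting point is the analysis of a time-spectral Galerkin method by Luo and Xie [12]. They use the explicit action of $\partial^\alpha$ on polynomials and express the projection error of a Mittag-Leffler function through its high derivatives. An integral representation then controls those derivatives uniformly in the eigenvalue $\lambda$.

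We apply this idea to the memory term on each cell, using the *sign* of the derivatives as well as their size. A Peano kernel argument replaces their use of Rodrigues' formula. This determines exactly the mass of the kernel that carries old residuals into a new cell, and shows that the kernel is a contraction in the norms $[\,\cdot\,]_n$. The error is then recovered from the residual, as in [7].

## 2. The Mittag-Leffler kernel

For $\lambda\ge0$ and integers $k\ge0$, define
$$\psi_k(t)=\frac{t^{k-\alpha}}{\Gamma(k+1-\alpha)}+\lambda\frac{t^k}{k!},\qquad \psi=\psi_0,\qquad G(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha).$$
Let $*$ denote convolution on $(0,t)$. For $k\ge1$ we have $\psi_k'=\psi_{k-1}$ and $\psi_k=\psi*t^{k-1}/(k-1)!$. If $v(0)=0$, then $(\partial^\alpha+\lambda)v=\psi*v'$.

The Laplace transform of $G$ is $(s^\alpha+\lambda)^{-1}$. We use the following standard facts (cf. [12, §3]):
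$$\psi*G=1,\qquad J^\beta G=E_{\alpha,1}(-\lambda t^\alpha)\le\frac C{1+\lambda t^\alpha}, \tag{5}$$
$$G(t)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{e^{-\mu t}\mu^\alpha\,d\mu}{\mu^{2\alpha}+2\lambda\mu^\alpha\cos\pi\alpha+\lambda^2}.$$
The denominator is at least $\frac12(1+\cos\pi\alpha)(\mu^\alpha+\lambda)^2$. Thus the density is positive and at most $C\min\{\mu^{-\alpha},\lambda^{-1}\}$. Differentiation gives
$$0<(-1)^lG^{(l)}(t)\le C_l\frac{t^{\alpha-1-l}}{1+\lambda t^\alpha},\qquad l\ge0. \tag{6}$$
Finally, $G+\lambda J^\alpha G=t^{\alpha-1}/\Gamma(\alpha)$, and $\psi\ge\lambda$. Together with (5), these give
$$\int_0^TG\le\min\{T^\alpha/\Gamma(1+\alpha),\lambda^{-1}\}\le2\min\{T^\alpha,\lambda^{-1}\}. \tag{7}$$

## 3. Interpolation on one cell

All constants in this section are independent of $\lambda\ge0$.

We use Descartes' rule for real exponents. A nonzero sum of real powers of $x$ has at most as many positive zeros, counted with multiplicity, as its coefficients have sign changes when ordered by exponent. The exponents in the $\psi_k$ satisfy
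$$-\alpha<0<1-\alpha<1<2-\alpha<\cdots,$$
and each $\psi_k$ has nonnegative coefficients. Hence:

**(D)** A nonzero combination of $l$ of the functions $\psi_k$ has at most $l-1$ positive zeros, counted with multiplicity.

So for every function $v$ there is a unique interpolant at the nodes of the form
$$\Pi v=\psi*q\in\operatorname{span}\{\psi_1,\dots,\psi_m\},\qquad q\in\mathbb P_{m-1}.$$
Put $Q=I-\Pi$. With norms taken on $[0,1]$,
$$\|\Pi v\|_\infty+(1+\lambda)\|q\|_\infty\le C_0\max_i|v(c_i)|, \tag{8}$$
where $C_0$ depends only on the nodes.

To prove (8), note that the functions $\psi_k/(1+\lambda)$, $k\ge1$, are bounded by 2 on $[0,1]$. As in [8], expand $\det(\psi_k(c_i))$ by columns into positive generalized Vandermonde determinants. Put $D=\det(c_i^k/k!)>0$. The term without $\lambda$ is at least $D$, since $c_i^{-\alpha}\ge1$ and $\Gamma(k+1-\alpha)\le k!$. The top term is $\lambda^mD$. Thus $\det(\psi_k(c_i)/(1+\lambda))\ge2^{1-m}D$, and Cramer's rule gives (8).

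Define $w_\lambda=Q1$. For $\lambda=0$ this is the function $w_0$ in Theorem 2. The next lemma is a variant of Smith's improvement theorem for Descartes systems [15].

**Lemma 4.** If $x\in(0,1]$ is not a node, then $0<w_\lambda(x)/W(x)<1$.

*Proof.* For $0\le j\le m$, Descartes' rule gives a unique function
$$Z_j\in1+\operatorname{span}\{\psi_1,\dots,\psi_j,x^{j+1},\dots,x^m\}$$
that vanishes at the nodes. Thus $Z_0=W$ and $Z_m=w_\lambda$. By the same rule, the nodes are the only positive zeros of $Z_j$, they are simple, and the $m+1$ coefficients of $Z_j$ alternate strictly in sign. Since $Z_j(0)=1$, we have $Z_j/W>0$ away from the nodes.

Fix $j\ge1$ and a point $\xi\in(0,1]$ that is not a node. Put $\theta=Z_j(\xi)/Z_{j-1}(\xi)>0$. The function $Z_j-\theta Z_{j-1}$ has $m+1$ positive zeros and is a combination of the $m+2$ functions
$$1,\ \psi_1,\dots,\psi_{j-1},\ x^{j-\alpha},\ x^j,\dots,x^m.$$
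Its coefficient of $x^{j-\alpha}$ comes only from $Z_j$ and has sign $(-1)^j$. So the function is nonzero, and its coefficients must alternate strictly. Its constant term $1-\theta$ is therefore positive. Multiply the inequalities $0<Z_j(\xi)/Z_{j-1}(\xi)<1$ over $j$. ∎

**Lemma 5.** If $y\in C^m[0,1]$ and $y^{(m)}$ has no zero, then $F=\psi*y$ has at most $m$ zeros in $(0,1]$.

*Proof.* We use Pólya's theorem [13]: if the Wronskians of $f_0,\dots,f_l$ have no zeros on an interval for each $l\le m$, then a nonzero combination of $f_0,\dots,f_m$ has at most $m$ zeros there.

Apply it to $\psi_1,\dots,\psi_m,F$. The first $m$ Wronskians have no positive zeros, by (D). Suppose the last vanishes at some $\xi\in(0,1]$. Then a nonzero functional
$$\mathcal Lv=\sum_{j=0}^m\nu_jv^{(j)}(\xi)$$
annihilates $\psi_1,\dots,\psi_m$ and $F$.

Set $\varphi=\sum_{j=0}^m\nu_j\psi_{m-j}$. For $0\le l<m$ we have $\varphi^{(l)}(\xi)=\mathcal L\psi_{m-l}=0$. So $\xi$ is a zero of $\varphi$ of multiplicity $m$, and by (D), $\varphi$ has no zero in $(0,\xi)$.

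Taylor's formula gives
$$F=\sum_{k=1}^my^{(k-1)}(0)\psi_k+\psi_m*y^{(m)}. \tag{9}$$
Since $(\psi_m*y^{(m)})^{(j)}=\psi_{m-j}*y^{(m)}$ for $j\le m$, it follows that
$$0=\mathcal LF=\int_0^\xi\varphi(\xi-s)y^{(m)}(s)\,ds.$$
The integrand has one strict sign, a contradiction. ∎

For $r>0$ and $0<x\le1$, define
$$y_r(x)=-G'(x+r),\qquad F_r=\psi*y_r,\qquad K(x,r)=(QF_r)(x).$$

**Proposition 6.** For each $x\in(0,1]$, both $F_r(x)$ and $|K(x,r)|$ are nonnegative and nonincreasing in $r$. Moreover,
$$\int_0^\infty F_r(x)\,dr=1,\qquad \int_0^\infty|K(x,r)|\,dr=|w_\lambda(x)|\le|W(x)|, \tag{10}$$
$$|K(x,r)|\le Cr^{-p-1}\qquad(r\ge1). \tag{11}$$

*Proof.* By (6), $y_r$ is positive and decreasing in $r$, and $\int_0^\infty y_r\,dr=G$. Since $\psi*G=1$, the claims about $F_r$ follow. The value $(Qv)(x)$ is a finite combination of point values of $v$, so also
$$\int_0^\infty K(x,r)\,dr=(Q1)(x)=w_\lambda(x).$$

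If $x$ is a node, then $K(x,\cdot)=0$. Otherwise consider the linear functional $y\mapsto Q(\psi*y)(x)$ on the convex cone
$$\mathcal C=\{y\in C^m[0,1]:(-1)^my^{(m)}>0\}.$$
For $y\in\mathcal C$ we have $Q(\psi*y)=\psi*(y-q)$ for some $q\in\mathbb P_{m-1}$. This function vanishes at the $m$ nodes, so by Lemma 5 it does not vanish at $x$. The functional therefore has a constant sign on $\mathcal C$.

By (6), $\mathcal C$ contains $y_r$, and it contains $y_r-y_{r'}$ whenever $r<r'$. Hence $K(x,\cdot)$ has constant sign and decreasing modulus. With Lemma 4, this proves (10).

Finally, (8), (9) and (6) give, for $r\ge1$,
$$|K(x,r)|\le C\|\psi_m*y_r^{(m)}\|_\infty\le C(1+\lambda)|G^{(m+1)}(r)|\le Cr^{-p-1}.\qquad∎$$

## 4. The residual recursion

Let $e$ be absolutely continuous, with $e(0)=0$ and $t^{1-\alpha}e'(t)$ bounded. Put
$$R=(\partial^\alpha+\lambda)e=\psi*e'.$$
Then $R$ is bounded and continuous on $(0,T]$, and $e=G*R$. Define
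$$d_n(y)=\inf_{q\in\mathbb P_{m-1}}\ \max_{t\in\{t_{n,1},\dots,t_{n,m},t_n\}}\int_{t_{n-1}}^t(t-s)^{-\alpha}|y(s)-q(s)|\,ds,$$
$$\eta_n=\max_i|R(t_{n,i})|,\qquad b_n=\eta_n+(1+\lambda h_n^\alpha)d_n(e').$$

**Proposition 7.** Suppose that $[w_{\lambda h_n^\alpha}]\le\kappa<1$ for all $n$. Then the following hold, with constants that may depend on $\kappa$ but not on $\lambda$.

1. On every mesh, $[R]_n\le C\max_{j\le n}b_j$.
2. If $e$ has degree at most $m$ on each cell, then $\sup|R|\le C\max_j\eta_j$, with $C$ depending only on $\kappa$ and the nodes.
3. On a graded mesh, $[R]_n\le C\sum_{j\le n}(1+n-j)^{-p}b_j$.

*Proof.* **Step 1: an exact identity.** Fix $n$ and rescale time so that $h_n=1$. This replaces $\lambda$ by $\lambda h_n^\alpha$, and multiplies $R$ and all $b_j$ by the same factor. Write $\hat R(x)=R(t_{n-1}+x)$ and $g(x)=e'(t_{n-1}+x)$. From $e=G*R$,
$$v(x):=(G*\hat R)(x)=e(t_{n-1}+x)-\int_0^{t_{n-1}}G(x+r)R(t_{n-1}-r)\,dr.$$
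Thus $v(0)=0$ and $v$ is absolutely continuous, with
$$v'(x)=g(x)+\int_0^{t_{n-1}}y_r(x)R(t_{n-1}-r)\,dr.$$
The last integral is bounded by $G(x)\sup|R|$.

Since $\psi*v=1*\hat R$, we have $\psi*v'=\hat R$ almost everywhere. Both sides are continuous on $(0,1]$. Therefore, for all $x\in(0,1]$,
$$\hat R(x)=(\psi*g)(x)+\int_0^{t_{n-1}}F_r(x)R(t_{n-1}-r)\,dr. \tag{12}$$
Apply $Q$. For any $q\in\mathbb P_{m-1}$ this gives
$$\hat R(x)=\rho(x)+\int_0^{t_{n-1}}K(x,r)R(t_{n-1}-r)\,dr,\qquad \rho=\Pi\hat R+Q\big(\psi*(g-q)\big). \tag{13}$$

**Step 2: the local term.** On $(0,1]$ we have $\psi(x)\le C(1+\lambda)x^{-\alpha}$. For $0\le s<1$, the function $\mathbf 1_{x>s}(x-s)^{-\alpha}$ has its largest one-sided average on $(s,1)$, and that average is $(1-s)^{-\alpha}/\beta$. Hence
$$[\psi*(g-q)]\le C(1+\lambda)\int_0^1(1-s)^{-\alpha}|g-q|\,ds.$$
The terms involving $\Pi$ are bounded by (8). Taking the infimum over $q$ gives $[\rho]\le Cb_n$.

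**Step 3: contraction.** If $\phi\ge0$ is nondecreasing on $I_j$, then
$$\int_{I_j}\phi|R|\le[R]_j\int_{I_j}\phi. \tag{14}$$
This follows by integrating over the superlevel sets of $\phi$, which are intervals ending at $t_j$.

By Proposition 6, $|K(x,t_{n-1}-s)|$ is nondecreasing in $s$. So the modulus of the integral in (13) is at most $\sum_{j<n}k_{nj}(x)[R]_j$, where
$$k_{nj}(x)=\int_{I_j}|K(x,t_{n-1}-s)|\,ds,\qquad \sum_{j<n}k_{nj}(x)\le|w_\lambda(x)|.$$
Average over intervals $(s,1)$ along which the average of $|\hat R|$ tends to $[R]_n$. After passing to a subsequence, the averages of the $k_{nj}$ converge to numbers $P_{nj}\ge0$. Undoing the rescaling, we obtain
$$[R]_n\le Cb_n+\sum_{j<n}P_{nj}[R]_j,\qquad \sum_{j<n}P_{nj}\le\kappa. \tag{15}$$
Induction proves assertion 1.

In the situation of assertion 2, $\rho=\Pi\hat R$. Put $\bar\eta=\max_j\eta_j$. The same induction gives $[R]_n\le C_0\bar\eta/(1-\kappa)$, and then (13) gives
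$$\sup|R|\le C_0\Big(1+\frac{\|W\|_\infty}{1-\kappa}\Big)\bar\eta.$$

**Step 4: decay on graded meshes.** Convexity of $j\mapsto t_j$ gives, for $n\ge2$ and $j<n$,
$$t_{n-1}-t_j\ge(n-1-j)\frac{t_{n-1}}{n-1}\ge\frac{2^{1-\gamma}}\gamma(n-1-j)h_n.$$
Consequently
$$\sum_{j\le n-d}P_{nj}\le Cd^{-p}\qquad\text{for all real }d>0.$$
For large $d$ this follows from (11), and for bounded $d$ it follows from (15).

The entry $(P^l)_{nj}$ is a sum over decreasing chains of $l$ steps from $n$ to $j$. Every such chain has a step of length at least $(n-j)/l$. There are $l$ possible positions for that step, and summing over each other step contributes at most $\kappa$. Thus
$$(P^l)_{nj}\le Cl^{p+1}\kappa^{l-1}(n-j)^{-p}.$$
The matrix $P$ is strictly lower triangular, so iterating (15) gives $[R]_n\le C\sum_{l\ge0}(P^lb)_n$. Summing over $l$ proves assertion 3. ∎

## 5. Proof of Theorem 1

By Lemma 4, Proposition 7 applies with $\kappa=[W]$ for every $\lambda$ and every mesh. We work with one eigencomponent and pass to $H$ by Minkowski's inequality.

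**(a)** Take $e=U-u_0$. Then $R=f-\lambda u_0$ at the collocation points. Proposition 7(2), the identity $e=G*R$ and (7) give (3). The bound in $H$ follows from $\sup|f|\le|f(0)|+\int_0^T|f'|$ in each component.

For the remaining parts take $e=u-U$. Then $\eta_j=0$ and $d_j(e')=d_j(u')$. Since $G$ is decreasing, (14) gives
$$|e(t_n)|\le\sum_{j\le n}[R]_j\int_{I_j}G(t_n-s)\,ds. \tag{16}$$
Taylor's formula gives
$$d_j(u')\le Ch_j^{m-\alpha}\int_{I_j}|u^{(m+1)}|. \tag{17}$$

**(b)** By Proposition 7(1), (7), (16) and (17),
$$|e(t_n)|\le C\min\{T^\alpha,\lambda^{-1}\}(1+\lambda h^\alpha)h^p\sup|u^{(m+1)}|\le Ch^p\int_0^T\big(|u^{(m+1)}|+|u^{(m+2)}|\big).$$
Now apply Minkowski's inequality.

**(c)** On a graded mesh the steps are nondecreasing, $h_j\le\gamma t_j/j$, and $t_j\le2^\gamma t_{j-1}$ for $j\ge2$. We also use two elementary sums, the first of which needs $p>1$:
$$\sum_{i\le j}(1+j-i)^{-p}i^{-p}\le Cj^{-p},\qquad \frac1{t_n}\sum_{j\le n}h_jj^{-p}\le Cn^{-\gamma}\sum_{j\le n}j^{\gamma-1-p}\le C\varepsilon_n. \tag{18}$$

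Put $g_{nj}=\int_{I_j}(t_n-s)^{\alpha-1}ds$. Then
$$(1+\lambda h_n^\alpha)\int_{I_j}G(t_n-s)\,ds\le Cg_{nj}.$$
For $j<n$ this follows from (6), because $t_n-s\ge h_n$. For $j=n$ it follows from (7) with $h_n$ in place of $T$. Hence (16) and Proposition 7(3) give
$$|e(t_n)|\le C\sum_{j\le n}g_{nj}\sum_{i\le j}(1+j-i)^{-p}d_i(u').$$
The weights here do not depend on $\lambda$.

The $\ell^2$ norm of $d_i(u')$ over all eigencomponents is at most $CMi^{-p}$. For $i\ge2$, (17) bounds it by $CM(h_i/t_{i-1})^p$. For $i=1$, take $q=0$, replace the maximum over the $m+1$ points by their sum, and use $\int_0^t(t-s)^{-\alpha}\|u'(s)\|\,ds\le CM$.

By Minkowski's inequality and (18),
$$\|e(t_n)\|\le CM\sum_{j\le n}g_{nj}j^{-p}\le CM\Big(t_n^\alpha n^{-p}+t_n^{\alpha-1}\sum_{j\le n/2}h_jj^{-p}\Big)\le CMt_n^\alpha\varepsilon_n.$$
Substituting $t_n=T(n/N)^\gamma$ gives the bound in terms of $N$.

**(d)** Here $u=u_0E_{\alpha,1}(-\lambda t^\alpha)$, so $u'=-\lambda u_0G$. We have
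$$b_j\le C\lambda|u_0|j^{-p}.$$
For $j\ge2$ this follows from (6), (17) and $h_j\le Ct_{j-1}/j$. For $j=1$, take $q=0$ and apply (5) at the points in the definition of $d_1$, all of which are at least $c_1h_1$.

Proposition 7(3) and (18) now give $[R]_j\le C\lambda|u_0|j^{-p}$. In (16), use $\lambda\int_0^TG\le1$ for $j>n/2$, and $\lambda G(t)\le C/t$ for $j\le n/2$. Then
$$|e(t_n)|\le C|u_0|\Big(n^{-p}+t_n^{-1}\sum_{j\le n/2}h_jj^{-p}\Big)\le C\varepsilon_n|u_0|.$$
Square and sum over the components. ∎

## 6. Proof of Theorem 2

**The node condition.** If $[W]<1$, then $[w_0]<1$ by Lemma 4. If $|W|\le1$, the strict inequality in Lemma 4 gives $|w_0|<1$ on $(0,1]$, so again $[w_0]<1$. For fixed nodes, as $\alpha\to1$, the function $w_0$ stays bounded and tends to zero locally uniformly on $(0,1]$. Hence $[w_0]\to0$.

**The pure Abel operator.** Suppose $g$ is bounded and $J^\beta g$ vanishes at all collocation points. We claim that
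$$\sup_{I_n}|g|\le C\max_{j\le n}\operatorname{dist}_j(g). \tag{19}$$
Call the maximum $D_n$. Apply Section 4 with $\lambda=0$ and $e'=g$. The mesh condition gives $b_j\le Ch_n^\beta D_n$ for $j\le n$. Hence $[R]_j\le Ch_n^\beta D_n$ for $j\le n$.

In (12), the kernel $F_r(x)$ is nonincreasing in $r$ and has mass 1. Evaluate (12) at the nodes and use (14) to get
$$\Big|\int_{t_{n-1}}^{t_{n,i}}(t_{n,i}-s)^{-\alpha}g(s)\,ds\Big|\le Ch_n^\beta D_n.$$
The same bound holds with $g$ replaced by its best approximation $q\in\mathbb P_{m-1}$ on $I_n$. After rescaling, (8) gives $\sup_{I_n}|q|\le CD_n$. This proves (19).

**Variable kernels.** Divide (2) by $\Gamma(\beta)a(t,t)$, which does not change the collocation solution. We may thus assume that the operator is
$$Vy(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{-\alpha}a(t,s)y(s)\,ds,\qquad a(t,t)=1.$$
We use the classical reduction to an equation of the second kind. By Fubini's theorem, $J^\alpha Vy(t)=\int_0^t\tilde a(t,s)y(s)\,ds$, where
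$$\tilde a(t,s)=\frac1{\Gamma(\alpha)\Gamma(\beta)}\int_0^1(1-\theta)^{\alpha-1}\theta^{-\alpha}a\big(s+\theta(t-s),s\big)\,d\theta.$$
Here $\tilde a(s,s)=1$ and $\partial_t\tilde a$ is bounded. Put $By(t)=\int_0^t\partial_t\tilde a(t,s)y(s)\,ds$. Then $J^\alpha V=J^1(I+B)$. Since $J^\alpha$ is injective,
$$V=J^\beta(I+B).$$

Let $y_h$ be any collocation solution. Put $v=y-y_h$ and $x_n=\sup_{I_n}|v|$. Estimate (19) applies to $g=(I+B)v$, and
$$\operatorname{dist}_j(g)\le\operatorname{dist}_j(y)+\sup_{I_j}|Bv|.$$
Since $v=g-Bv$, we obtain
$$x_n\le C\max_{j\le n}\operatorname{dist}_j(y)+C\sum_{j\le n}h_jx_j.$$
When $Ch\le\frac12$, the discrete Gronwall inequality gives (4). Taking $y=0$ shows that the square collocation system has trivial kernel, which gives existence and uniqueness. ∎

## 7. Proof of Theorem 3

Let $Y$ be the continuous piecewise polynomial of degree at most $m$ with $Y(0)=0$ and $Y(t_{n,i})=f(t_{n,i})$. Lagrange interpolation at $0,c_1,\dots,c_m$ gives
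$$Y(t_n)=W(1)Y(t_{n-1})+\sum_i\omega_if(t_{n,i}),\qquad \omega_i=\ell_i(1)/c_i, \tag{20}$$
and $\omega_m\ne0$.

**(a)** Fix $N$, take $u_0=0$ and let $\lambda\to\infty$. The finite linear system for $\lambda U$ tends to the invertible system for $Y$, so $\lambda U\to Y$. Thus (3) implies $|Y(T)|\le C\max|f(t_{n,i})|$.

Suppose $|W(1)|\ge1$. Choose $f(t_{n,m})=\pm1$ with suitable signs, and set the other values to zero. Then (20) gives $|Y(T)|\ge N|\omega_m|$, a contradiction for large $N$.

**(b)** Use unit steps on $[0,\infty)$ and allow $0\le\alpha\le\frac12$. The collocation system is block Toeplitz, with generating matrix
$$\mathcal A_\alpha(\zeta)_{ik}=\sum_{n\ge0}\zeta^n\int_0^{\min\{1,n+c_i\}}(n+c_i-s)^{-\alpha}s^{k-1}\,ds.$$
This matrix is analytic for $|\zeta|<1$ and invertible at $\zeta=0$. It converges locally uniformly to $\mathcal A_0$ as $\alpha\to0$. The Taylor coefficients of the $i$th column of $\mathcal A_\alpha^{-1}$ describe the collocation solution for data equal to 1 at $t_{1,i}$ and 0 at all other collocation points.

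For $\alpha=0$ and $i=m$, (20) gives $\int_0^ny_h=\omega_mW(1)^{n-1}$, which grows exponentially. Hence $\det\mathcal A_0$ has a zero in the open unit disc. By Hurwitz's theorem, so does $\det\mathcal A_\alpha$ for all small $\alpha>0$. The Taylor coefficients of $\mathcal A_\alpha^{-1}$ are then unbounded, so one of these collocation solutions is unbounded.

Its data are the values of some $f\in C_c^\infty(0,\infty)$, for which the exact solution $y=J^\alpha f'/\Gamma(\beta)$ is bounded on $(0,\infty)$. Rescaling $[0,N]$ to $[0,T]$ shows that $\sup|y_h|/\sup|y|$ is unbounded over uniform meshes. This contradicts (4). ∎
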